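\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\d{\mathrm{d}}
\def\bigo{\mathcal{O}}
\def\sC{\mathsf{C}}
\def\sD{\mathsf{D}}
\def\sG{\mathsf{G}}
\def\wh{\widehat}
\def\ol{\overline}

\begin{document}

\title{Explicit energy- and charge-conserving leapfrog methods\\
for relativistic particle-in-cell simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An explicit time integrator that exactly conserves both the discrete total
energy and Gauss's law is constructed for the particle-in-cell discretization
of the relativistic Vlasov--Maxwell equations. It is defined for all data and
all step sizes, and it solves no linear or nonlinear system. The construction
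starts from a space-time leapfrog step in which the Lorentz factor is a separate
unknown. For sufficiently smooth shape functions the method has order two, and
it has variants of arbitrary order. The error bounds do not depend on the number
of particles and remain valid when particles come to rest. It is also shown that
momentum cannot be added to the conserved quantities.
\end{abstract}

\section{Introduction}

This paper is concerned with time integration in relativistic particle-in-cell
(PIC) simulations. Two conservation laws matter there: Gauss's law, whose
violation creates spurious charges, and energy, whose violation heats the plasma
\cite{birdsall}. We ask whether an explicit method can satisfy both exactly, and
we answer this question in the affirmative. A method is called \emph{explicit}
if a step consists of arithmetic operations, square roots and comparisons whose
number is bounded in advance. Exact conservation refers to exact arithmetic.

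Explicit charge-conserving schemes are classical \cite{villasenor,esirkepov}, but
they do not conserve energy. The schemes that respect both laws require the
solution of nonlinear equations, either globally or for each particle
\cite{chen11,kormann,campospinto}; for the relativistic case see \cite{chen20}
and, most recently, \cite{christlieb}. The linearly implicit method of Lapenta
\cite{lapenta17} conserves energy but not charge, and its relativistic extension
\cite{bacchini} conserves energy only approximately. Closest to the present work
are two explicit energy-conserving schemes. Gonoskov \cite{gonoskov} couples the
particles to the field one at a time, without conserving charge. Ricketson and Hu
\cite{ricketson25,ricketson26} restore the energy by a correction of each
particle's momentum, which is not guaranteed to be real. We know of no earlier
explicit scheme that guarantees both conservation laws.

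Our starting point is the work of Hairer, Lubich and Shi \cite{hls} on a single
particle in given fields. They treat the Lorentz factor $\gamma$ as an
independent unknown. The energy is then linear in $\gamma$, and the relation
between $\gamma$ and the momentum becomes a quadratic invariant, the mass shell.
Their leapfrog step conserves both when the electric field is constant, and an
implicit variant does so for general potentials. We use these relations in a
different order. A constant-field step proposes a displacement, charge
conservation determines the new field, the energy balance determines $\gamma$,
and the mass shell determines the length of the momentum. The difficulty is that
this can give $\gamma<1$, and that the last operation is singular for a particle
at rest. The sequential treatment of the particles is taken from \cite{gonoskov},
and a rescaling of momenta is also used in \cite{ricketson25,ricketson26}. What is
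new is a rule that overcomes this difficulty with at most one further trial,
keeping Gauss's law and the order of accuracy.

Section 2 collects the PIC equations and the space-time leapfrog step.

In Section 3 we construct the explicit step for one particle. It always conserves
energy and charge. Under a step size condition that involves no lower bound on
the velocity, it is close to a symmetric implicit step.

In Section 4 we assemble the complete method. With Yee's field solver it is local
and conserves the energy in the staggered form belonging to that solver. With a
Fourier field solver it conserves the unmodified energy.

In Section 5 we prove convergence of order two, and of arbitrary order for
composition methods, uniformly in the number of particles.

In Section 6 we prove two obstructions. No scheme with spline shape functions
conserves energy, charge and momentum together, and for splines of degree at least
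two no local scheme given by rational formulas conserves energy and charge.

The results are theoretical, and no numerical experiments are reported. The error
bounds concern the time discretization on a fixed grid. The methods are not
claimed to be symplectic or exactly reversible.

\section{Relativistic particle-in-cell dynamics}

We recall the spatially discrete equations, see e.g.\ \cite{lewis,gempic}, and the
step from \cite{hls} on which we build. The speed of light is $1$, and $|\cdot|$
denotes the Euclidean norm.

\subsection{Equations of motion and conserved quantities}

Particle $a=1,\dots,N$ has mass $\mu_a>0$, charge $q_a=\kappa_a\mu_a$, position
$x_a\in\R^3$ and momentum per unit mass $u_a\in\R^3$. We write
$\gamma(u)=\sqrt{1+|u|^2}$ and $\gamma_a=\gamma(u_a)$. The vectors $e$ and $b$
contain the electric and magnetic unknowns on the edges and faces of a periodic
grid. The fields at $x$ are $\Lambda(x)e$ and $\Theta(x)b$, with matrices
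$\Lambda$ and $\Theta$ of shape functions. The equations are
\begin{equation}\label{pic}
\begin{aligned}
\dot x_a&=\frac{u_a}{\gamma_a}, &
\dot u_a&=\kappa_a\Bigl(\Lambda(x_a)e+\frac{u_a}{\gamma_a}\times\Theta(x_a)b\Bigr),\\
\dot b&=-\sC e, &
\dot e&=\sC^\top b-\sum_a q_a\Lambda(x_a)^\top\frac{u_a}{\gamma_a}.
\end{aligned}
\end{equation}
The discrete gradient $\sG$, curl $\sC$ and divergence $\sD$ satisfy $\sC\sG=0$ and
$\sD\sC=0$. The vector $S(x)$ of nodal shape functions satisfies
\begin{equation}\label{chord}
S(x+\Delta)-S(x)=\sG^\top\ol\Lambda(x,\Delta)^\top\Delta,
\qquad
\ol\Lambda(x,\Delta)=\int_0^1\Lambda(x+\xi\Delta)\,\d\xi .
\end{equation}
Along solutions of \eqref{pic}, the energy and the residuals of the two Gauss laws,
\begin{equation}\label{invariants}
H=\sum_a\mu_a\gamma_a+\tfrac12|e|^2+\tfrac12|b|^2,\qquad
\mathcal G=\sG^\top e+\sum_aq_aS(x_a),\qquad \sD b,
\end{equation}
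are constant.

The standard example is Yee's grid \cite{yee} of mesh width $\delta$, with the
centred B-spline $N_p$ of degree $p\ge1$ and at least $p+3$ cells in each
direction. Here $S_i(x)=\delta^{-3/2}\prod_{l=1}^3N_p(x_l/\delta-i_l)$, continued
periodically, and $\sG$ forms difference quotients along edges. The column of
$\Lambda$ for the edge from node $i$ in direction $l$ is the $l$th unit vector
times $S_i$, with the $l$th factor replaced by $N_{p-1}(x_l/\delta-i_l-\frac12)$.
For $\Theta$ this replacement is made in the two directions tangential to the face.
Identity \eqref{chord} follows from
$N_p'(t)=N_{p-1}(t+\frac12)-N_{p-1}(t-\frac12)$. The integrand in \eqref{chord} is
piecewise polynomial with at most $3(|\Delta|/\delta+1)$ breakpoints, so that
$\ol\Lambda$ can be evaluated explicitly, as in \cite{villasenor}.

\subsection{The space-time leapfrog step}

For a constant electric force $F\in\R^3$ per unit mass, the leapfrog method of
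\cite{hls} with proper-time step $\sigma$ and synchronized positions reads
\[
\wh\gamma-\gamma=\sigma F\cdot\ol u,\qquad
\wh u-u=\sigma\ol\gamma F,\qquad
\wh t-t=\sigma\ol\gamma,\qquad
\wh x-x=\sigma\ol u,
\]
where $\ol u=\frac12(u+\wh u)$ and $\ol\gamma=\frac12(\gamma+\wh\gamma)$. It
preserves the mass shell $\gamma^2-|u|^2=1$. Since all particles must arrive at
the same time, we eliminate $\sigma$ by requiring $\wh t-t=h$. For given $u$ and
$h\ne0$, with $\gamma=\gamma(u)$, this gives the \emph{trial step}
\begin{equation}\label{trial}
\wh u(F)=u+hF,\qquad \wh\gamma(F)=\gamma(\wh u(F)),\qquad
\Delta(F)=h\,\frac{u+\wh u(F)}{\gamma+\wh\gamma(F)} .
\end{equation}
The mean velocity in \eqref{trial} also occurs in \cite{lapenta11,chen20}.

\begin{lemma}\label{lem:trial}
For all $F,F'\in\R^3$ we have $|\Delta(F)|<|h|$ and
\[
\wh\gamma(F)-\gamma=F\cdot\Delta(F),\qquad
|\Delta(F)-\Delta(F')|\le h^2|F-F'| .
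\]
\end{lemma}

\begin{proof}
The vector $v=(u+\wh u)/(\gamma+\wh\gamma)$ has length less than $1$. The identity
follows from $\wh\gamma^2-\gamma^2=(\wh u-u)\cdot(\wh u+u)$. The derivative of $v$
with respect to $\wh u$ is $(I-v\,\wh u^\top/\wh\gamma)/(\gamma+\wh\gamma)$, which
has norm at most $1$.
\end{proof}

\section{The explicit step for one particle}

We omit the index $a$ and consider the electric interaction of one particle with
the grid,
\begin{equation}\label{sub}
\dot x=u/\gamma,\qquad \dot u=\kappa\Lambda(x)e,\qquad
\dot e=-q\Lambda(x)^\top u/\gamma .
\end{equation}

\subsection{Formulation of the step}

Let $(x,u,e)$ be given. To a displacement $\Delta$ we associate the new field and
the mean force
\begin{equation}\label{force}
e(\Delta)=e-q\,\ol\Lambda(x,\Delta)^\top\Delta,\qquad
f(\Delta)=\kappa\,\ol\Lambda(x,\Delta)\,\frac{e+e(\Delta)}2 .
\end{equation}
The analogue of the energy-preserving method in \cite[Section 4]{hls} is the
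\emph{implicit step}
\begin{equation}\label{implicit}
\begin{gathered}
F^*=f(\Delta(F^*)),\qquad \Delta^*=\Delta(F^*),\\
x^*=x+\Delta^*,\qquad u^*=u+hF^*,\qquad e^*=e(\Delta^*).
\end{gathered}
\end{equation}
It is consistent with \eqref{sub}. It is symmetric, because its equations are
unchanged when $(x,u,e,h)$ and $(x^*,u^*,e^*,-h)$ are exchanged. We use it only
for comparison.

A trial force $F$ is called \emph{admissible} if
\[
\Gamma(F):=\gamma+f(\Delta(F))\cdot\Delta(F)\ \ge\ 1 .
\]
Fix an integer $k\ge1$; for order two, $k=1$ suffices. The \emph{explicit step}
$P_h:(x,u,e)\mapsto(x^+,u^+,e^+)$ is defined as follows.
\begin{enumerate}
\item Compute $F_0=f(0)$ and $F_{j+1}=f(\Delta(F_j))$ for $j=0,\dots,k$. Put
$F_A=F_k$ and $g=F_{k+1}-F_k$.
\item If $F_A$ is admissible, select $F=F_A$. If it is not, and if $u\ne0$, form
\begin{equation}\label{FB}
F_B=F_A-2|g|\,\nu,\qquad \nu=\operatorname{sign}(h)\,u/|u|,
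\end{equation}
and select $F=F_B$ provided that it is admissible.
\item If a force $F$ has been selected, set
\begin{equation}\label{update}
x^+=x+\Delta(F),\qquad e^+=e(\Delta(F)),\qquad
u^+=\sqrt{\Gamma(F)^2-1}\ \frac{\wh u(F)}{|\wh u(F)|},
\end{equation}
where the last quotient is any fixed unit vector if $\wh u(F)=0$. Otherwise
reflect the particle: $(x^+,u^+,e^+)=(x,-u,e)$.
\end{enumerate}
The step requires at most $k+3$ evaluations of $f$. The force \eqref{FB} brakes the
particle slightly more than $F_A$, so that it travels less far against the field.
Reflection at an energy barrier is a familiar device, used for instance in
\cite{nishimura}. Here it only serves to define the step for arbitrary data.

\subsection{Conservation of energy and charge}

\begin{theorem}\label{thm:cons}
For all $(x,u,e)$ and all $h\ne0$ the explicit step is well defined and satisfies
\[
\mu\gamma(u^+)+\tfrac12|e^+|^2=\mu\gamma(u)+\tfrac12|e|^2,\qquad
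\sG^\top e^++qS(x^+)=\sG^\top e+qS(x).
\]
\end{theorem}

\begin{proof}
For a reflection this is clear. Otherwise $\Gamma(F)\ge1$, so $u^+$ is real and
$\gamma(u^+)=\Gamma(F)$. With $\Delta=\Delta(F)$ we obtain from \eqref{force}
\[
\tfrac12|e|^2-\tfrac12|e^+|^2
=q\,\Delta\cdot\ol\Lambda(x,\Delta)\,\frac{e+e^+}2
=\mu\,f(\Delta)\cdot\Delta=\mu\bigl(\Gamma(F)-\gamma\bigr).
\]
The second relation is \eqref{chord}.
\end{proof}

\subsection{Admissibility and accuracy}

The following result is the core of the paper.

\begin{theorem}\label{thm:acc}
Let $f$ have the Lipschitz constant $L$ on the ball $|\Delta|\le|h|$, and assume
$\theta:=Lh^2\le\frac1{10}$. Then \eqref{implicit} has a unique solution, and the
explicit step selects $F_A$ or $F_B$, so that no reflection occurs. With
$\rho=|u|+|u^*|$ we have
\[
|x^+-x^*|\le2|h|\,\theta^{k+1}\rho,\qquad
|u^+-u^*|\le30\,\theta^{k+1}\rho+6\,\theta^{(k+1)/2}\,|hF^*| .
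\]
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem:trial}, the map $F\mapsto f(\Delta(F))$ is a contraction of
$\R^3$ with constant $\theta$. This gives the unique $F^*$. For a trial force $F$
we omit the argument of $\wh u,\wh\gamma,\Delta,\Gamma$ and put
\[
\eta=|h|\,|F-F^*|=|\wh u-u^*|,\qquad d=(f(\Delta)-F)\cdot\Delta .
\]
By Lemma~\ref{lem:trial}, $\Gamma=\wh\gamma+d$. The contraction property yields
$|h|\,|f(\Delta)-F|\le1.1\,\eta$, and hence
$|d|\le1.1\,\eta\,|u+\wh u|/(\gamma+\wh\gamma)$. Therefore
\begin{equation}\label{defect}
|d|\le1.1\,\eta,\qquad 2\wh\gamma\,|d|\le2.2\,\eta\,(\rho+\eta).
\end{equation}
We use the subscripts $A$ and $B$ for the quantities belonging to $F_A$ and $F_B$.
Since $|F_0-F^*|\le L|\Delta^*|\le\frac12L|h|\rho$ and $k\ge1$, we have
\begin{equation}\label{etaA}
\eta_A\le\tfrac12\theta^{k+1}\rho\le\rho/200,\qquad |h|\,|g|\le1.1\,\eta_A .
\end{equation}
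Consequently $\eta_B\le3.2\,\eta_A$, and both trial forces satisfy
\begin{equation}\label{eta}
\eta\le2\,\theta^{k+1}\rho\le\rho/50 .
\end{equation}

(b) Suppose that $F_A$ is not admissible. Then $\wh\gamma_A-1<|d_A|$, and
\eqref{defect}, \eqref{etaA} give
\[
|\wh u_A|^2=(\wh\gamma_A-1)(\wh\gamma_A+1)<2\wh\gamma_A|d_A|
\le2.2\cdot\frac{\rho}{200}\cdot\frac{201\rho}{200}\le\frac{\rho^2}{81}.
\]
In particular $\rho>0$. It follows that $|u^*|\le\rho/9+\rho/200\le\rho/8$, and so
$|u|\ge7\rho/8>0$. Thus $F_B$ is defined, and
\[
|\wh u_B|\le|\wh u_A|+2|h|\,|g|\le\rho/9+0.011\rho\le\rho/8\le|u|/7 .
\]
As $\Delta_B$ is a positive multiple of $\operatorname{sign}(h)(u+\wh u_B)$, we obtain
\[
\nu\cdot\Delta_B\ \ge\ \frac{|u|-|\wh u_B|}{|u|+|\wh u_B|}\,|\Delta_B|
\ \ge\ \tfrac34|\Delta_B| .
\]
On the other hand,
\[
f(\Delta_B)-F_B=2|g|\,\nu+g+\bigl(f(\Delta_B)-f(\Delta_A)\bigr),
\]
where the last term has norm at most $\theta|F_B-F_A|\le|g|/5$. Hence
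\[
d_B\ge\bigl(\tfrac32-1-\tfrac15\bigr)|g|\,|\Delta_B|\ge0 .
\]
This shows $\Gamma_B\ge\wh\gamma_B\ge1$, so $F_B$ is admissible.

(c) Let $F$ be the selected force. Lemma~\ref{lem:trial} gives
$|x^+-x^*|\le|h|\eta$, which is the first estimate in view of \eqref{eta}. By
\eqref{update}, $|u^+-\wh u|=\bigl||u^+|-|\wh u|\bigr|$, and by \eqref{defect} and
\eqref{eta},
\begin{equation}\label{squares}
\bigl||u^+|^2-|\wh u|^2\bigr|=|d\,(2\wh\gamma+d)|\le3\eta\rho .
\end{equation}
If $\rho=0$, then $\eta=0$ and $u^+=\wh u=u^*$. For $\rho>0$ we distinguish two cases.

If $|u^*|\ge\rho/4$, then $|\wh u|\ge0.23\rho$. Dividing \eqref{squares} by
$|u^+|+|\wh u|$ gives $|u^+-\wh u|\le14\eta$, and therefore
$|u^+-u^*|\le15\eta\le30\,\theta^{k+1}\rho$.

If $|u^*|<\rho/4$, the particle has lost most of its momentum in one step, and
$|hF^*|\ge|u|-|u^*|>\rho/2$. Taking the square root in \eqref{squares} gives
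\[
|u^+-u^*|\le\sqrt{3\eta\rho}+\eta\le3\,\theta^{(k+1)/2}\rho
\le6\,\theta^{(k+1)/2}|hF^*| . \qedhere
\]
\end{proof}

For Lipschitz continuous $\Lambda$ and bounded $u,e,\kappa,\mu$, the quantities $L$,
$\rho$ and $F^*$ are bounded. The theorem and \eqref{force} then yield
\begin{equation}\label{close}
|x^+-x^*|+|u^+-u^*|=\bigo(|h|^{k+2}),\qquad |e^+-e^*|=\bigo(\mu|h|^{k+2}).
\end{equation}

\begin{remark}
The proof uses no property of $f$ other than its Lipschitz constant. With
$f(\Delta)=-\int_0^1\nabla\phi(x+\xi\Delta)\,\d\xi$, the same rule conserves
$\gamma+\phi(x)$ for a particle in a given potential $\phi$. It is explicit whenever
this integral is.
\end{remark}

\section{An explicit energy- and charge-conserving PIC method}

Besides the $N$ systems \eqref{sub}, the equations \eqref{pic} contain the magnetic
force and the vacuum Maxwell equations. For the former we use the rotation $R_h$ of
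Boris \cite{boris}, which changes only the momenta:
\[
u_a^+=u_a+\frac2{1+|\omega_a|^2}\,(u_a+u_a\times\omega_a)\times\omega_a,\qquad
\omega_a=\frac{h\kappa_a}{2\gamma_a}\,\Theta(x_a)b .
\]
It solves $u_a^+-u_a=(u_a+u_a^+)\times\omega_a$, and hence it preserves $\gamma_a$ and
is symmetric. For the latter we use a map $Y_h$ of $(e,b)$, which is either Yee's
leapfrog step
\begin{equation}\label{yee}
e^{1/2}=e+\tfrac h2\sC^\top b,\qquad b^+=b-h\sC e^{1/2},\qquad
e^+=e^{1/2}+\tfrac h2\sC^\top b^+,
\end{equation}
or the exact flow of $\dot e=\sC^\top b$, $\dot b=-\sC e$. On the periodic Yee grid
the exact flow is computed by fast Fourier transforms with precomputed
coefficients. With $P^a_h$ denoting the explicit step for particle $a$, the method is
\begin{equation}\label{method}
\Phi_h=R_{h/2}\circ P^1_{h/2}\circ\dots\circ P^N_{h/2}\circ Y_h\circ
P^N_{h/2}\circ\dots\circ P^1_{h/2}\circ R_{h/2}.
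\end{equation}

\begin{theorem}\label{thm:main}
The method \eqref{method} is defined for all data and all step sizes. It conserves
$\mathcal G$ and $\sD b$. With the exact field step it conserves the energy $H$ of
\eqref{invariants}, and with Yee's step it conserves
\[
H_h=H-\tfrac18h^2|\sC^\top b|^2 .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:cons}, the maps $P^a_{h/2}$ conserve $H$ and $\mathcal G$, and so
does $R_{h/2}$. They leave $b$ unchanged, and thus also conserve $H_h$ and $\sD b$.
Both field steps change $e$ by an element of the range of $\sC^\top$ and $b$ by an
element of the range of $\sC$. Hence they conserve $\mathcal G$ and $\sD b$. The exact
flow is orthogonal. For \eqref{yee} we have
\begin{align*}
|e|^2-\tfrac14h^2|\sC^\top b|^2&=|e^{1/2}|^2-h\,\sC e^{1/2}\cdot b,\\
|e^+|^2-\tfrac14h^2|\sC^\top b^+|^2&=|e^{1/2}|^2+h\,\sC e^{1/2}\cdot b^+ .
\end{align*}
The second right-hand side exceeds the first by
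$(b-b^+)\cdot(b+b^+)=|b|^2-|b^+|^2$, which proves the conservation of $H_h$.
\end{proof}

The field part of $H_h$ equals
$\frac12(e-\frac h2\sC^\top b)\cdot(e+\frac h2\sC^\top b)+\frac12|b|^2$, the usual
staggered energy of Yee's scheme. Under the vacuum condition $h\|\sC\|<2$,
Theorem~\ref{thm:main} bounds the numerical solution for all step numbers $n$:
\[
\sum_a\mu_a(\gamma_a^n-1)+\tfrac12|e^n|^2
+\tfrac12\bigl(1-\tfrac14h^2\|\sC\|^2\bigr)|b^n|^2\ \le\ H^0-\sum_a\mu_a .
\]
This holds whether or not the Debye length and the plasma frequency are resolved.
With the exact field step the corresponding bound holds for every $h$.

\begin{remark}
Since $|\Delta|<|h|$, a particle exchanges energy only with nearby edges. For
bounded $h/\delta$ and with Yee's step, the cost of \eqref{method} is linear in the
number of particles and cells. Steps of particles with disjoint stencils commute and
can be done in parallel. The particles may be renumbered after each time step.
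\end{remark}

\section{Convergence uniformly in the number of particles}

For $r\ge1$ let
\begin{equation}\label{comp}
\Psi_h=\Phi_{c_mh}\circ\dots\circ\Phi_{c_1h},
\end{equation}
where the nonzero coefficients $c_i$ turn every smooth, symmetric and consistent
method into a method of order at least $r$. Such coefficients exist for every $r$; see
\cite{yoshida} and \cite[Section II.4]{hlw}. For $r\le2$ we take $\Psi_h=\Phi_h$. For
$r>2$ we use the exact field step, so that $\Psi_h$ conserves all of
\eqref{invariants}. We write $z_a=(x_a,u_a)$, $w=(e,b)$, $y=(z_1,\dots,z_N,w)$ and
\[
\|y\|=\max_a|z_a|+|w| .
\]

\begin{theorem}\label{thm:conv}
Let $k\ge\max(1,r-1)$, and let $\Lambda$ and $\Theta$ have Lipschitz continuous
derivatives of order $r-1$. Assume
\[
|\kappa_a|\le M,\qquad \sum_a\mu_a\le M,\qquad \max_a|u_a(0)|+|w(0)|\le M .
\]
For every $T>0$ there are $h_0>0$ and $C$ such that, for $0<h\le h_0$ and $nh\le T$,
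no reflection occurs and $y^n=\Psi_h^n(y(0))$ satisfies
\[
\|y^n-y(nh)\|\le Ch^r .
\]
The constants depend on $M$, $T$, the method, the grid and the shape functions. They
are independent of $N$, $n$ and $h$, and no lower bound on the $|u_a|$ is required.
\end{theorem}

For splines the smoothness assumption holds if $p\ge r+1$. For $p=1$ the right-hand
side of \eqref{pic} is discontinuous. Theorem~\ref{thm:main} still applies in that
case, but we claim no error bound.

\begin{proof}
All constants below are independent of $N$, and $h\le1$ is sufficiently small
independently of $N$. A set of states is called bounded if $\max_a|u_a|+|w|$ is
bounded on it. In (a) and (b) we first assume that the shape functions are smooth.

(a) The equation for $z_a$ in \eqref{pic} involves only $z_a$ and $w$, and the
particles enter the equation for $w$ with the summable weights $\mu_a$. Hence the
derivatives of the vector field up to order $r$ are bounded on bounded sets, in the
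norm $\|\cdot\|$. As the velocities are less than $1$, the norm $|w|$ grows at most
linearly in time, and $|u_a|$ at most quadratically. On bounded sets and bounded time
intervals the exact flow $\varphi_t$ is therefore uniformly Lipschitz continuous, and
$(\varphi_h(y)-y)/h$ has bounded derivatives with respect to $h$ up to order $r$.

(b) Let $\Phi_h^*$ and $\Psi_h^*$ be obtained from \eqref{method} and \eqref{comp} by
using the implicit step \eqref{implicit} in place of the explicit one. The method
$\Phi_h^*$ is consistent and is a palindromic composition of symmetric steps. So
$\Psi_h^*$ has order $r$ for each fixed $N$. We show that its error constant is uniform.

We count a rotation as $N$ substeps and number the substeps of $\Psi_h^*$ by
$j=1,2,\dots$. Each of them involves at most one particle $a$ and has the form
\begin{equation}\label{substep}
z_a\mapsto z_a+hZ_j(h,z_a,w),\qquad w\mapsto w+h\lambda_jW_j(h,z_a,w).
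\end{equation}
Here $\lambda_j=\mu_a$ for an electric step, $\lambda_j=0$ for a rotation, and
$\lambda_j=1$ for a field step. The derivatives of $Z_j$ and $W_j$ up to order $r$ are
uniformly bounded on bounded sets; for \eqref{implicit} this follows from the implicit
function theorem. Each particle takes part in $4m$ substeps, and
$\sum_j\lambda_j\le m(2M+1)$. Thus all intermediate states lie within $\bigo(h)$ of
the initial state $y$.

We claim that the derivatives of the intermediate states with respect to $h$ are
bounded up to order $r$. Let this hold for the orders below $l\le r$, and let
$\alpha_j$ be the largest value of $|\partial_h^lw|$ in the first $j$ substeps, with
$\alpha_0=0$. When \eqref{substep} is differentiated $l$ times, the derivatives
$\partial_h^lz_a$ and $\partial_h^lw$ enter $hZ_j$ and $hW_j$ linearly with
coefficients $\bigo(h)$, and all other terms are bounded. Since $z_a$ is updated only
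$4m$ times, $|\partial_h^lz_a|\le C(1+h\alpha_{j-1})$ up to substep $j$. Therefore
\[
\alpha_j\le\alpha_{j-1}+C\lambda_j(1+h\alpha_{j-1}),
\]
and the discrete Gronwall inequality proves the claim.

The components of $(\Psi_h^*(y)-y)/h$ are sums of $4m$ terms $Z_j$, or the sum of the
terms $\lambda_jW_j$. Hence this function has bounded derivatives with respect to $h$
up to order $r$. Its Taylor polynomial of degree $r-1$ at $h=0$ equals that of
$(\varphi_h(y)-y)/h$, and so
\begin{equation}\label{local}
\|\Psi_h^*(y)-\varphi_h(y)\|\le Ch^{r+1}.
\end{equation}
Only bounds for the derivatives of $\Lambda$ and $\Theta$ up to order $r$ have been
used. By mollification, \eqref{local} and the Lipschitz bounds for $\varphi_t$, $Z_j$
and $W_j$ hold under the assumption of the theorem.

(c) We compare $\Psi_h(y)$ with $\Psi_h^*(y)$. As long as the intermediate states of
$\Psi_h$ stay within distance $1$ of those of $\Psi_h^*$, Theorem~\ref{thm:acc}
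applies to every electric step. No reflection occurs, and by \eqref{close} each
substep is of the form \eqref{substep} up to errors $\bigo(h^{r+1})$ in $z_a$ and
$\bigo(\lambda_jh^{r+1})$ in $w$. Let $\varepsilon_j$ be the largest difference in $w$
between the two methods in the first $j$ substeps. As in (b), the difference in each
$z_a$ is at most $C(h^{r+1}+h\varepsilon_{j-1})$ up to substep $j$, and
\[
\varepsilon_j\le\varepsilon_{j-1}+C\lambda_j(h^{r+1}+h\varepsilon_{j-1}).
\]
All differences are therefore $\bigo(h^{r+1})$. By induction on $j$ they never reach
$1$. Together with \eqref{local} this yields
$\|\Psi_h(y)-\varphi_h(y)\|\le Ch^{r+1}$ on bounded sets.

(d) We write
\[
y^n-y(nh)=\sum_{i=1}^n\Bigl(\varphi_{(n-i)h}\bigl(\Psi_h(y^{i-1})\bigr)
-\varphi_{(n-i)h}\bigl(\varphi_h(y^{i-1})\bigr)\Bigr).
\]
By (a) and (c) the sum is $\bigo(h^r)$, provided that $y^0,\dots,y^{n-1}$ are within
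distance $1$ of the exact solution. This proviso follows by induction on $n$.
Continuity of $\Psi_h$ is not needed in this argument.
\end{proof}

\section{Two obstructions}

In this section the shape functions are the splines of Section 2.1.

\subsection{Conservation of momentum}

It is a long-standing observation that PIC schemes conserve energy or momentum but
not both \cite{birdsall,brackbill}. In the presence of Gauss's law this is
unavoidable, however the forces and the field momentum are discretized. Let
\[
\mathcal P=\sum_a\mu_au_{a,1}+\Pi(e,b)
\]
with an arbitrary quadratic form $\Pi$, where $u_{a,1}$ is the first component of $u_a$.

\begin{theorem}
There is no one-step method that, for all particle data and all sufficiently small
$h$, conserves $\mathcal G$, $\mathcal P$ and one of $H$, $H_h$, and satisfies
$x_a^+=x_a+hu_a/\gamma_a+o(h)$.
\end{theorem}

\begin{proof}
The components of $S$ are of class $C^{p-1}$, whereas the derivative $\partial_1S_i$ is
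not. So $\partial_1S_i$ is not a linear combination of them on the complement of the
knot planes. By linear algebra there are finitely many points $x_a$ in this complement
and numbers $q_a\ne0$ with
\begin{equation}\label{neutral}
\sum_aq_aS(x_a)=0,\qquad \sum_aq_a\,\partial_1S_i(x_a)\ne0 .
\end{equation}
Let $\mu_a=|q_a|$. Choose $v\in(0,1)$ so small that the field part of $H-v\mathcal P$,
and of $H_h-v\mathcal P$ for small $h$, is positive definite. The strictly convex
function $\gamma(u)-vu_1$ is minimal at the momentum $u^0$ with velocity $(v,0,0)$.
Start with $u_a=u^0$ for all $a$ and $e=0$, $b=0$. The conserved quantity
$H-v\mathcal P$ or $H_h-v\mathcal P$ then has its minimal value, which forces $e^+=0$.
Conservation of $\mathcal G$ gives $\sum_aq_aS(x_a^+)=0$. Dividing by $h$ and letting
$h\to0$ contradicts \eqref{neutral}.
\end{proof}

\subsection{Rational methods}

The basic leapfrog method of \cite{hls} is linearly implicit, and hence rational in
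$(x,u,\gamma)$ for polynomial fields. This property cannot be retained here. Consider
\eqref{sub} in one space dimension, where it is the complete PIC system for one particle.

\begin{theorem}
Let $p\ge2$. Consider a map $(x,u,\gamma,e)\mapsto(x^+,u^+,\gamma^+,e^+)$ near $h=0$ and
near a state with $\gamma=\gamma(u)$ and $x$ not a knot. Assume that it is given there by
rational functions of $(h,x,u,\gamma,e)$ without poles and is the identity for $h=0$.
Assume that it conserves the mass shell, $\mu\gamma+\frac12|e|^2$ and
$\sG^\top e+qS(x)$, where $q\ne0$, and that it leaves $e$ unchanged on some edge outside
the support of $\Lambda$ near $x$. Then $x^+=x$ on the mass shell, so that the method is
not consistent.
\end{theorem}

\begin{proof}
By \eqref{chord}, the vector $e^+-e(x^+-x)$, with $e(\cdot)$ from \eqref{force}, lies in
the kernel of $\sG^\top$. In one dimension this kernel consists of the constant vectors.
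The unchanged edge shows that $e^+=e(x^+-x)$. Hence the map preserves the families of
states on which $e$ is a given antiderivative of $-q\Lambda(x)^\top$. On such a family,
$|e|^2/(2\mu)=U(x)$ is locally a polynomial of degree $2p$. The remaining conservation
laws give $\gamma=\mathcal E-U(x)$ with a constant $\mathcal E$, and
\[
u^2=(\mathcal E-U(x))^2-1 .
\]
For all but finitely many $\mathcal E$ the right-hand side has $4p$ simple roots, and this
curve has genus $2p-1\ge3$. For each small $h$ the method induces a nonconstant rational
map of the curve into itself. On a compact Riemann surface of genus at least two, every
nonconstant holomorphic self-map is an automorphism, and there are only finitely many
automorphisms \cite[Sections I.2 and V.1]{farkas}. So $x^+$ takes finitely many values as
$h$ varies, and by continuity $x^+=x$. The exceptional values of $\mathcal E$ are covered
by continuity in $u$.
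\end{proof}

\end{document}
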